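\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\row}{{2\to\infty}}
\newcommand{\col}{{1\to 2}}
\newcommand{\gF}{\gamma_{\mathrm F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Normalized Sine Transform: Tight Matrix Factorization Bounds for Differentially Private Continual Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smallest maximum and mean errors of a Gaussian matrix mechanism for continual counting are the factorization norms $\gamma_2(M_n)$ and $\gF(M_n)$ of the $n\times n$ lower-triangular all-ones matrix. Henzinger, Kalinin and Upadhyay (2025) confined their additive constants to the intervals $[0.701,0.846]$ and $[0.701,0.748]$. We close both gaps: a single closed-form factorization attains
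\[
\Lambda+o(1),\qquad \Lambda:=\frac{\log (n)}{\pi}+\frac{\gamma+\log(16/\pi)}{\pi}\approx\frac{\log (n)}{\pi}+0.7019,
\]
for both errors, and this is optimal. We then determine the $o(1)$ term. Both norms have complete asymptotic expansions in powers of $1/\Lambda$, which begin
\[
\gamma_2(M_n)=\Lambda+\frac1{8\Lambda}+\frac{7\zeta(3)}{4\pi^3\Lambda^2}+O(\Lambda^{-3}),\qquad
\gF(M_n)=\gamma_2(M_n)-\frac1{8\pi\Lambda^2}+O(\Lambda^{-3}).
\]
Finally, for every $n$ we express $\gamma_2(M_n)$ exactly as the supremum of an explicit rational function of $n$ real variables.
\end{abstract}

\maketitle

\section{Introduction}
In continual counting one must release all prefix sums of a stream $x\in\mathbb R^n$ privately. The workload is the $n\times n$ matrix $M_n$ with $M_n[i,j]=1$ for $i\ge j$ and $M_n[i,j]=0$ otherwise. The \emph{matrix mechanism}~\cite{li} picks a factorization $M_n=LR$ and releases $L(Rx+z)$ for a Gaussian vector $z$. It underlies private training with correlated noise~\cite{denisov}. At a fixed privacy level, its largest and its root-mean-square standard deviations over the $n$ outputs are proportional to
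\[
\mathrm{MaxSE}(L,R)=\norm L_\row\norm R_\col\qquad\text{and}\qquad
\mathrm{MeanSE}(L,R)=\tfrac1{\sqrt n}\norm L_{\mathrm F}\norm R_\col .
\]
Here $\norm L_\row$ is the largest Euclidean norm of a row of $L$, and $\norm R_\col$ is that of a column of $R$. The minima over all factorizations are denoted by $\gamma_2(M_n)$ and $\gF(M_n)$~\cite{enu}. Clearly $\gF\le\gamma_2$.

Both norms equal $\log(n)/\pi+O(1)$, and a series of papers has narrowed the range of the additive constant (Table~\ref{tab}). Our first result determines it. Throughout, $\log$ is the natural logarithm, $\gamma$ is Euler's constant, and
\[
\Lambda=\Lambda(n):=\frac1\pi\Big(\log (n)+\gamma+\log\frac{16}\pi\Big).
\]

\begin{theorem}[Main Result]\label{thm:main}
For all large $n$, the closed-form factorization $LR=M_n$ of Definition~\ref{def:ns} satisfies
\[
\Lambda\le\gF(M_n)\le\gamma_2(M_n)\le\norm L_\row\norm R_\col\le\Lambda+O\Big(\frac{\log\log n}{\log n}\Big).
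\]
The noise $Lz$ can be computed from $z$ with $O(n\log n)$ arithmetic operations.
\end{theorem}

The remainder in Theorem~\ref{thm:main} decays slowly, and the theorem does not distinguish the two norms. The next result gives both norms up to an arbitrary power of $1/\log n$.

\begin{theorem}[Complete expansions]\label{thm:exp}
There are real numbers $a_1,a_2,\dots$ and $b_1,b_2,\dots$ such that, for every fixed $K$,
\[
\gamma_2(M_n)=\Lambda+\sum_{j=1}^K\frac{a_j}{\Lambda^j}+O(\Lambda^{-K-1}),\qquad
\gF(M_n)=\Lambda+\sum_{j=1}^K\frac{b_j}{\Lambda^j}+O(\Lambda^{-K-1}).
\]
The first coefficients are
\[
a_1=b_1=\frac18,\qquad a_2=\frac{7\zeta(3)}{4\pi^3}\approx0.0678,\qquad b_2=a_2-\frac1{8\pi}\approx0.0281 .
\]
In particular, $\gamma_2(M_n)-\gF(M_n)\sim\pi/(8\log^2n)$.
\end{theorem}

The proof is constructive. Each upper bound comes from one singular value decomposition of a diagonally rescaled counting matrix, with weights given by an explicit recursion. For $\gamma_2$ we also have a formula with no error term.

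\begin{theorem}[Exact formula]\label{thm:exact}
For every $n\ge1$,
\[
\gamma_2(M_n)=\sup_{s_1>\dots>s_n>0}\ \Big(\sum_{k=1}^ns_k\Big)\Big/\Big(\sum_{k=1}^ns_k\prod_{l\ne k}\frac{s_k^2}{|s_k^2-s_l^2|}\Big).
\]
\end{theorem}

\begin{table}[t]
\centering
\caption{The constant $c$ in bounds of the form $\log(n)/\pi+c+o(1)$. The constants for the earlier work are those computed in~\cite{hku}.}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & $\gamma_2(M_n)$ & $\gF(M_n)$\\ \hline
Square root factorization~\cite{bennett,fhu,huu} & $1.066$ & $0.907$\\ \hline
Group algebra factorization~\cite{hu} & $0.981$ & $0.981$\\ \hline
Normalized square root factorization~\cite{hku} & $0.846$ & $0.748$\\ \hline
\textbf{This paper} & $\mathbf{0.7019}$ & $\mathbf{0.7019}$\\ \hline\hline
Lower bound~\cite{mnt,huu,hku} & $0.7019$ & $0.7019$\\ \hline
\end{tabular}
\end{table}

\subsection*{Comparison with prior work for the $\gamma_2$-norm}
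Angelos, Cowen and Narayan~\cite{acn} found the leading term $\log(n)/\pi$, and Mathias~\cite{mathias} bounded the remainder by a constant. Explicit factorizations were analyzed in~\cite{bennett,fhu,hu}. The closest work to ours is that of Henzinger, Kalinin and Upadhyay~\cite{hku}, who normalized the columns of $M_n^{1/2}$ and reached the constant $(\gamma+\log 8)/\pi\approx0.846$. To our knowledge their bounds were the best available; see also the account in~\cite{ak}. They also showed that the nuclear norm bound of Matou\v sek, Nikolov and Talwar~\cite{mnt} equals $\Lambda+o(1)$, so the lower bound in Theorem~\ref{thm:main} is theirs up to $o(1)$. We show that no dual certificate has a larger constant, and that the best certificate gains $(1+o(1))/(8\Lambda)$.

\subsection*{Comparison with prior work for the $\gF$-norm}
The nuclear norm bound also applies to $\gF$~\cite{huu}, and the factorization of~\cite{hku} came within $0.047$ of it. Denisov et al.~\cite{denisov} characterized the optimal factorization by a fixed-point equation for diagonal weights, which they solved numerically. The proof of Theorem~\ref{thm:exp} solves an equation of this kind asymptotically, to all orders.

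\subsection*{Implications in private training}
The two error metrics hardly compete. By Theorem~\ref{thm:exp}, a factorization that minimizes MaxSE also minimizes MeanSE up to an additive $O(\log^{-2}n)$. Our factors can be made lower triangular at no cost in error (Section~\ref{sec:prelim}). Our gains over~\cite{hku} are asymptotic, and we make no claim about memory-efficient noise generation.

\subsection*{Implications in other areas of mathematics}
The number $\gamma_2(M_n)$ is the norm of triangular truncation on $n\times n$ matrices with the operator norm~\cite{acn,mathias}. All three theorems therefore apply to that norm.

\subsection{Our Techniques}
We start from the singular value decomposition of the counting matrix, whose singular vectors are sines and cosines, and give each factor the square root of the singular values. The squared row norms are then $\nu-G$ and the squared column norms are $\nu+G$. Here $\nu\approx\Lambda$, and $G$ is a decreasing function of the position. As in~\cite{hku}, we normalize the columns. If the rows are rescaled by the reciprocal amounts, their squared norms become about $\nu^2-G^2\le\nu^2$. The rescaling changes the product of the factors, but the monotonicity of $G$ lets us repair it cheaply.

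The function $G$ is large near the two ends of the stream. We avoid the ends by factoring a slightly larger matrix and deleting indices, which is possible because every principal submatrix of a counting matrix is a counting matrix.

Deletion also drives Theorem~\ref{thm:exp}. It shows that the optimality conditions, which ask for constant row and column norms, need to hold only in mean square. We expand these norms in the Fourier coefficients of the weights and solve the conditions one power of $1/\nu$ at a time. For Theorem~\ref{thm:exact} we fix the singular values in the dual problem and minimize exactly over the remaining freedom.

\section{Proof of Lower Bounds in Theorem~\ref{thm:main}}
We write $\norm\cdot_*$ for the nuclear norm and $D_p$ for the diagonal matrix with diagonal $p$. The first lemma is the usual weak duality.

\begin{lemma}\label{lem:dual}
Let $p,q\in\mathbb R^N$ be positive and $A=D_p^{1/2}M_ND_q^{1/2}$. Then
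\[
\gamma_2(M_N)\ge\frac{\norm A_*}{\sqrt{\sum_ip_i\sum_jq_j}} .
\]
If $p=\one$, the same bound holds for $\gF(M_N)$.
\end{lemma}
\begin{proof}
If $M_N=LR$, then $\norm A_*\le\|D_p^{1/2}L\|_{\mathrm F}\|RD_q^{1/2}\|_{\mathrm F}$. The second factor is at most $(\sum q_j)^{1/2}\norm R_\col$. The first is at most $(\sum p_i)^{1/2}\norm L_\row$, and it equals $\norm L_{\mathrm F}$ when $p=\one$.
\end{proof}

From now until Section~\ref{sec:exact}, \emph{the index $k$ ranges over odd integers only}. For a size $N$ put $T=2N+1$ and
\[
\lambda_k=T\sin\frac{\pi k}{2T},\qquad \nu_N=\sum_{0<k<T}\frac1{\lambda_k},\qquad
u_k(i)=\sin\frac{\pi ki}T,\qquad v_k(j)=\cos\frac{\pi k(2j-1)}{2T},
\]
where $1\le i,j\le N$. The next lemma is known~\cite{mnt,hku}, but we need a rate of convergence.

\begin{lemma}\label{lem:svd}
For every odd $k$ we have $M_Nv_k=\frac T{2\lambda_k}u_k$ and $M_N^\top u_k=\frac T{2\lambda_k}v_k$. The vectors $2u_k/\sqrt T$ with $0<k<T$ form an orthonormal basis, and so do the vectors $2v_k/\sqrt T$. Moreover, $\nu_N=\Lambda(N)+O(1/N)$.
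\end{lemma}
\begin{proof}
After multiplication by $2\sin(\pi k/2T)$, the sums defining $M_Nv_k$ and $M_N^\top u_k$ telescope; for the second we use $\cos(\pi k/2)=0$. The $N$ singular values obtained for $0<k<T$ are distinct, and $\norm{v_k}_2^2=\norm{u_k}_2^2=T/4$.

The function $f(x)=1/\sin(\pi x/2)-2/(\pi x)$ is smooth on $[0,1]$ and has integral $\frac2\pi\log\frac4\pi$. Hence
\[
\nu_N=\frac2\pi\sum_{0<k<T}\frac1k+\frac1T\sum_{0<k<T}f(k/T)=\frac{\log (4N)+\gamma}\pi+\frac1\pi\log\frac4\pi+O(1/N).\qedhere
\]
\end{proof}

Taking $p=q=\one$ gives $\gF(M_n)\ge(1+\frac1{2n})\nu_n=\Lambda+\frac\Lambda{2n}+O(1/n)$. This exceeds $\Lambda$ for large $n$.

\section{Basic Preliminaries}\label{sec:prelim}
\subsection*{Privacy}
Suppose that neighboring streams differ in one entry, by at most $1$. If the entries of $z$ are independent centered Gaussians with standard deviation $\norm R_\col/\mu$, then $L(Rx+z)$ is $\mu$-Gaussian differentially private. The following observation is from~\cite{denisov}. Write $L=\widehat LO$, where $\widehat L$ is square and lower triangular and $O$ has orthonormal rows. Then $OR=\widehat L^{-1}M_n$ is lower triangular, and neither error of $(\widehat L,OR)$ exceeds that of $(L,R)$.

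\subsection*{Deleting indices}
If $LR=M_N$ and $I\subseteq\{1,\dots,N\}$ has $n$ elements, then the rows of $L$ and the columns of $R$ indexed by $I$ form a factorization of $M_n$.

\subsection*{Convolutions}
Call a sequence $(f_m)_{m\in\mathbb Z}$ \emph{admissible} if $|f_m|\le C\log^C(3+|m|)/(1+|m|)$ for some constant $C$.

\begin{lemma}\label{lem:conv}
A convolution of $r$ admissible sequences is admissible. If one of the factors is restricted to $|m|>B$, the convolution has $\ell_2$-norm $O(B^{-1/(3r)})$.
\end{lemma}
\begin{proof}
For the first claim it suffices to bound $\sum_m|f_mf'_{d-m}|$. When $|m|\le2|d|$, one of the two denominators is at least $1+|d|/2$, and the reciprocal of the other sums to $O(\log(3+|d|))$. When $|m|>2|d|$, the summand is $O(m^{-2}\log^{2C}(3+|m|))$.

For the second claim let $1/p=1-1/(2r)$. Young's inequality bounds the $\ell_2$-norm by the product of the $\ell_p$-norms of the factors. These are finite, and that of the restricted factor is $O(B^{-1/(2r)}\log^CB)$.
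\end{proof}

\section{Our Factorization and Proof of the Upper Bounds in Theorem~\ref{thm:main}}
By Lemma~\ref{lem:svd}, $M_N=L_0R_0$, where $L_0[i,k]=\sqrt{2/\lambda_k}\,u_k(i)$ and $R_0[k,j]=\sqrt{2/\lambda_k}\,v_k(j)$ for $0<k<T$. The double-angle formulas give
\begin{equation}\label{eq:norms}
\norm{L_0[i,:]}_2^2=\nu_N-G(2i),\qquad\norm{R_0[:,j]}_2^2=\nu_N+G(2j-1),\qquad
G(t):=\sum_{0<k<T}\frac{\cos(\pi kt/T)}{\lambda_k}.
\end{equation}

\begin{lemma}[Shape of $G$]\label{lem:G}
For integers $0\le t<T$ we have $G(T-t)=-G(t)$ and
\[
0\le G(t)-G(t+1)\le\frac1{\min\{t+\frac12,\,T-t-\frac12\}}.
\]
Moreover, $G(t)\le\log\frac{N+1}t$ for $1\le t\le N$.
\end{lemma}
\begin{proof}
The symmetry holds because $k$ is odd. With $\varphi=\pi(t+\frac12)/T\in(0,\pi)$,
\[
G(t)-G(t+1)=\frac2T\sum_{0<k<T}\sin(k\varphi)=\frac2T\cdot\frac{\sin^2(N\varphi)}{\sin\varphi}.
\]
Now use $\sin\varphi\ge\frac2\pi\min\{\varphi,\pi-\varphi\}$. Summing these differences gives
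\[
2G(t)=G(t)-G(T-t)\le2\sum_{l=t}^N\frac1{l+1/2}\le2\log\frac{N+1}t.\qedhere
\]
\end{proof}

\begin{definition}[Normalized sine factorization]\label{def:ns}
For $n\ge2$ let $m=\lceil n/\log n\rceil$ and $N=n+2m$. Put
\[
d_j=\sqrt{\nu_N+G(2m+2j-1)}\quad(1\le j\le n),\qquad\rho=\nu_N+\frac1{4m+2},\qquad\theta=\frac\rho{d_n}.
\]
Then $L=\begin{pmatrix}L_1&L_2\end{pmatrix}$ and $R=\begin{pmatrix}R_1\\R_2\end{pmatrix}$, where, for $1\le i,j\le n$, $0<k<T$ and $1\le l<n$,
\begin{align*}
L_1[i,k]&=d_i\,L_0[m+i,k],& R_1[k,j]&=d_j^{-1}R_0[k,m+j],\\
L_2[i,l]&=\sqrt{\theta(d_l-d_{l+1})}\;\one_{l<i},& R_2[l,j]&=d_j^{-1}\sqrt{(d_l-d_{l+1})/\theta}\;\one_{l\ge j}.
\end{align*}
\end{definition}

The $d_j$ are column norms of the invertible matrix $R_0$, so they are positive. They are non-increasing by Lemma~\ref{lem:G}, so the factors are real.

\begin{lemma}[Error of the factorization]\label{lem:ns}
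We have $LR=M_n$. If $\Gamma:=\log\frac{N+1}{2m+1}$ is less than $\nu_N$, then
\[
\norm L_\row\norm R_\col\le\nu_N+\frac1{4m+2}+\frac\Gamma{\nu_N-\Gamma}.
\]
\end{lemma}
\begin{proof}
For $i\ge j$ we have $(L_1R_1)[i,j]=d_i/d_j$ and $(L_2R_2)[i,j]=(d_j-d_i)/d_j$. For $i<j$ both entries vanish. Thus $LR=M_n$.

The columns of $R_1$ are unit vectors. Let $t=2m+2i-1$, so that $t$ and $t+1$ lie in $[2m+1,T-2m-1]$. By~\eqref{eq:norms}, the AM--GM inequality and Lemma~\ref{lem:G},
\[
\norm{L_1[i,:]}_2^2=\big(\nu_N+G(t)\big)\big(\nu_N-G(t+1)\big)\le\Big(\nu_N+\frac{G(t)-G(t+1)}2\Big)^2\le\rho^2 .
\]
Let $\Delta=d_1/d_n-1$. The rows of $L_2$ have squared norm at most $\theta(d_1-d_n)=\rho\Delta$. The columns of $R_2$ have squared norm at most $(d_1-d_n)/(\theta d_n^2)=\Delta/\rho$. Therefore
\[
\norm L_\row^2\norm R_\col^2\le(\rho^2+\rho\Delta)(1+\Delta/\rho)=(\rho+\Delta)^2 .
\]
Finally, $|G|\le\Gamma$ on $[2m+1,T-2m-1]$ by Lemma~\ref{lem:G}. Hence $\Delta\le\big(\frac{\nu_N+\Gamma}{\nu_N-\Gamma}\big)^{1/2}-1\le\frac\Gamma{\nu_N-\Gamma}$.
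\end{proof}

For our choice of $m$ we have $\Gamma=O(\log\log n)$ and $\nu_N=\Lambda+O(1/\log n)$, which gives the upper bound. One fast Fourier transform yields all values of $G$, a second one applies $L_1$, and a prefix sum applies $L_2$. This proves Theorem~\ref{thm:main}.

\section{Complete Expansions and Proof of Theorem~\ref{thm:exp}}
The proof has four steps.
\begin{enumerate}
\item We expand the row and column norms of a weighted factorization in the weights (Lemma~\ref{lem:series}).
\item We separate each term into a multiple of $\nu_N$ and a part that does not depend on $N$ (Lemmas~\ref{lem:limit} and~\ref{lem:first}).
\item We make the norms constant, first formally and then in mean square (Lemmas~\ref{lem:formal} and~\ref{lem:flat}). This gives matching upper and lower bounds.
\item We evaluate the first two coefficients.
\end{enumerate}
Implied constants may depend on the orders $r,K$ and on fixed admissible sequences, but never on $N$ or $\eps$.

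\subsection{Weighted factorizations}
We place column $j$ of $M_N$ at the \emph{site} $t=2j-1$ and row $i$ at the site $t=2i$. For $1\le t\le2N$ let $x_t=t/T$ and $\tau_t=(-1)^{t+1}$. For vectors indexed by sites put $\langle f,f'\rangle_N=\frac1T\sum_tf_tf'_t$, with norm $\norm\cdot_N$.

Let $H$ be the symmetric matrix with $H[2i,2j-1]=\frac2TM_N[i,j]$ whose entries between sites of equal parity are zero. Let $J=H^{-1}$, and define
\[
e_k(t)=\sqrt{2/T}\cdot\begin{cases}\cos(\pi kx_t/2)&t\text{ odd},\\ \sin(\pi kx_t/2)&t\text{ even}.\end{cases}
\]
By Lemma~\ref{lem:svd}, $Je_k=\lambda_ke_k$ for \emph{every} odd $k$, and $(e_k)_{|k|<T}$ is an orthonormal basis.

Given a positive vector $w$, put $p_i=w_{2i}$ and $q_j=w_{2j-1}$. Take a singular value decomposition $A=D_p^{1/2}M_ND_q^{1/2}=USV^\top$, and set
\[
L_w=D_p^{-1/2}US^{1/2},\qquad R_w=S^{1/2}V^\top D_q^{-1/2},\qquad\Phi(w)=\tfrac2T\norm A_* .
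\]
Then $L_wR_w=M_N$. Let $E_{2i}(w)$ be the squared norm of row $i$ of $L_w$, and let $E_{2j-1}(w)$ be that of column $j$ of $R_w$. With $Y=D_w^{1/2}HD_w^{1/2}$ and $|Y|=(Y^2)^{1/2}$, we have $E_t=\frac T2|Y|_{tt}/w_t$ and $\Phi=\frac12\operatorname{tr}|Y|$. Since $Y$ is invertible, $\mathrm d\operatorname{tr}|Y|=\operatorname{tr}(\operatorname{sign}(Y)\,\mathrm dY)$. It follows that
\begin{equation}\label{eq:Phi}
\Phi(w)=\frac2T\sum_ip_iE_{2i}=\frac2T\sum_jq_jE_{2j-1}=\langle w,E\rangle_N,\qquad\frac{\partial\Phi}{\partial w_t}=\frac{E_t}T .
\end{equation}

\subsubsection*{Profiles}
Write $\phi_{+,m}=\cos(\pi mx)$ and $\phi_{-,m}=\tau\cos(\pi mx)$, where $\tau^2=1$. A \emph{profile} is a formal sum
\[
f=\sum_{s=\pm}\sum_{m\in\mathbb Z}f_{s,m}\phi_{s,m}=f_++\tau f_-,\qquad f_{s,m}=f_{s,-m}\in\mathbb R .
\]
We regard any combination of the $\phi_{s,m}$ as a profile by sharing coefficients equally between $m$ and $-m$. Multiplication of profiles corresponds to convolution of coefficients. The norms $\norm f_1,\norm f_2$ and the inner product $(f,f')$ refer to the coefficients. Let $\cC$ be the space of profiles whose two coefficient sequences are admissible.

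Let $[f]$ be the vector obtained by keeping the frequencies $|m|<T$ and substituting $x=x_t$, $\tau=\tau_t$. Orthogonality of the functions $e^{\mathrm i\pi mt/T}$ on $0\le t<2T$, and the sum of a geometric series, give
\begin{equation}\label{eq:sample}
\norm{[f]}_N\le2\norm f_2,\qquad\langle[f],\one\rangle_N=f_{+,0}+O(\norm f_1/T).
\end{equation}

\subsubsection*{Words}
A \emph{word} of length $r\ge0$ is a list $\bu=(s_1,m_1;\dots;s_r,m_r)$ of signs and integers. Put $|\bu|=1+\sum_j|m_j|$, and for a profile $\omega$ put $\omega_\bu=\prod_j\omega_{s_j,m_j}$. For odd $k$ define
\[
k_0=k,\qquad k_j=s_jk_{j-1}+2m_j,\qquad\sigma_j=s_1\cdots s_j .
\]
Then $|k_j-\sigma_jk|<2|\bu|$. Also $k_r=\sigma k+2\bar m$, where $\sigma=\sigma_r$ and $\bar m=\sum_j\pm m_j$, with signs that depend only on $s_1,\dots,s_r$.

For nonzero real arguments define $h(z_0)=1/|z_0|$ and
\[
h(z_0,\dots,z_r)=\frac1\pi\int_{\mathbb R}\frac{(-\mathrm iy)^{r-1}\,\mathrm dy}{(z_0+\mathrm iy)\cdots(z_r+\mathrm iy)}\qquad(r\ge1).
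\]
This function is real, and $h(cz)=h(z)/|c|$ for real $c\ne0$. The factors $y/(z_j+\mathrm iy)$ and $z_j/(z_j+\mathrm iy)$ have modulus at most $1$. By Cauchy--Schwarz, $|h|$ and $|z_j\partial_jh|$ are therefore at most $|z_0z_r|^{-1/2}$. Consequently, if $|z'_j/z_j-1|\le\eta\le\frac12$ for all $j$, then
\begin{equation}\label{eq:h}
|h(z)|\le|z_0|^{-1}+|z_r|^{-1},\qquad|h(z')-h(z)|\le C_r\,\eta\,\big(|z_0|^{-1}+|z_r|^{-1}\big).
\end{equation}

\begin{lemma}[Expansion in the weights]\label{lem:series}
Let $\omega$ be a profile supported on $|m|<T$ with $\norm\omega_1<1$. Then $E(\one+[\omega])=\sum_{r\ge0}E^{[r]}(\omega)$, where $\|E^{[r]}(\omega)\|_\infty\le2\nu_N\norm\omega_1^r$ and, at every site,
\begin{equation}\label{eq:Er}
E^{[r]}(\omega)=\frac12\sum_{\bu\text{ of length }r}\omega_\bu\sum_{|k|<T}h(\lambda_{k_0},\dots,\lambda_{k_r})\big(\phi_{\sigma,\bar m}+\phi_{-\sigma,k+\sigma\bar m}\big).
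\end{equation}
\end{lemma}
\begin{proof}
Let $w=\one+[\omega]$, $\Omega=D_{[\omega]}$ and $Q=(J+\mathrm iy)^{-1}$. We have $Y^{-1}+\mathrm iy=D_w^{-1/2}(J+\mathrm iyD_w)D_w^{-1/2}$, so the spectral theorem gives
\[
\frac{|Y|_{tt}}{w_t}=-\frac1\pi\int_{\mathbb R}\operatorname{Im}\big[(J+\mathrm iy+\mathrm iy\Omega)^{-1}\big]_{tt}\frac{\mathrm dy}y .
\]
Since $\norm{yQ}\le1$ and $\norm\Omega\le\norm\omega_1<1$ in operator norm, we may expand the inverse in a Neumann series. The term $r=0$ contributes $|H|_{tt}$. The term $r\ge1$ contributes
\[
\frac1\pi\int_{\mathbb R}(-\mathrm iy)^{r-1}\big[(Q\Omega)^rQ\big]_{tt}\,\mathrm dy,
\]
which is real by the symmetry $y\mapsto-y$. The integrand has modulus at most $\norm\omega_1^r[(J^2+y^2)^{-1}]_{tt}$, so this term is at most $\norm\omega_1^r|H|_{tt}$ in absolute value. By~\eqref{eq:norms}, $\frac T2|H|_{tt}=\nu_N+\tau_tG(t)\le2\nu_N$. This proves the bound and justifies termwise integration.

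Multiplication by $\cos(\pi mx)$ sends $e_k$ to $\frac12(e_{k+2m}+e_{k-2m})$, and multiplication by $\tau$ sends $e_k$ to $e_{-k}$. Thus $\Omega e_k=\sum_{s,m}\omega_{s,m}e_{sk+2m}$. Expand the $t$-th coordinate vector as $\sum_{|k|<T}e_k(t)e_k$, and apply $Q$ and $\Omega$ in turn. Formula~\eqref{eq:Er} then follows from
\[
Te_k(t)e_{k_r}(t)=\phi_{+,(k-k_r)/2}+\phi_{-,(k+k_r)/2}=\phi_{\sigma,\bar m}+\phi_{-\sigma,k+\sigma\bar m}.\qedhere
\]
\end{proof}

\subsection{The limit of large $N$}
Let $\xi_k=\pi k/2$, which is the limit of $\lambda_k$ as $N\to\infty$. For a word $\bu$ define
\[
h_\bu(k)=h(\xi_{k_0},\dots,\xi_{k_r}),\qquad\kappa_\bu=h(1,\sigma_1,\dots,\sigma_r),\qquad
\mu_\bu=\frac12\sum_k\Big(h_\bu(k)-\frac{\kappa_\bu}{|\xi_k|}\Big).
\]
By~\eqref{eq:h} and homogeneity,
\begin{equation}\label{eq:tail}
h_\bu(k)=\kappa_\bu/|\xi_k|+O(|\bu|/k^2)\qquad\text{for }|k|\ge8|\bu| .
\end{equation}
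Using the first bound of~\eqref{eq:h} for the remaining $k$, we get $|\mu_\bu|=O(\log(2+|\bu|))$. Also $|\kappa_\bu|\le1$. Summing over words of length $r$, define
\[
\cA_r(\omega)=\sum_\bu\omega_\bu\kappa_\bu\phi_{\sigma,\bar m},\qquad
\cB_r(\omega)=\sum_\bu\omega_\bu\Big(\mu_\bu\phi_{\sigma,\bar m}+\frac12\sum_kh_\bu(k)\phi_{-\sigma,k+\sigma\bar m}\Big).
\]
These maps do not depend on $N$. We extend them to $r$-linear maps by taking the $j$-th factor of $\omega_\bu$ from the $j$-th argument.

\begin{lemma}[Approximation by the limit]\label{lem:limit}
\leavevmode
\begin{enumerate}
\item[(a)] $\cA_r$ and $\cB_r$ map $\cC^r$ to $\cC$. Truncating fixed arguments in $\cC$ to $|m|\le B$ changes their values by $O(B^{-1/(3r+3)})$ in the norm $\norm\cdot_2$.
\item[(b)] If $\omega$ is supported on $|m|\le T^{1/8}$ and $N$ is large in terms of $r$, then
\[
\big\|E^{[r]}(\omega)-[\nu_N\cA_r(\omega)+\cB_r(\omega)]\big\|_N=O\big(T^{-1/4}\norm\omega_1^r\big).
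\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $|\mu_\bu|=O(\prod_j\log(3+|m_j|))$, and multiplication by $\log(3+|m|)$ preserves admissibility. At the frequency $d=k+\sigma\bar m$ we have $|k_0|=|d-\sigma\bar m|$ and $|k_r|=|d+\sigma\bar m|$. So~\eqref{eq:h} gives
\[
|h_\bu(k)|=O\big((1+|d-\bar m|)^{-1}+(1+|d+\bar m|)^{-1}\big).
\]
The signs in $\bar m$ are immaterial, because the coefficient sequences are even. Hence the output is dominated, coefficient by coefficient, by finitely many convolutions of at most $r+1$ admissible sequences. Both claims follow from Lemma~\ref{lem:conv} and multilinearity.

(b) It suffices to prove the bound $O(T^{-1/4})$ for each word, where $|\bu|=O(T^{1/8})$. Write $h^N_\bu(k)=h(\lambda_{k_0},\dots,\lambda_{k_r})$.

For $|k|\le\sqrt T$ we have $\lambda_{k_j}/\xi_{k_j}=1+O(1/T)$. By~\eqref{eq:h}, the sum of $|h^N_\bu(k)-h_\bu(k)|$ over this range is $O(T^{-1}\log T)$. The same holds for the sum of $|\lambda_k^{-1}-\xi_k^{-1}|$.

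For $\sqrt T<|k|<T$ we have $|\lambda_k|\ge|k|$ and $|\lambda_{k_j}-\sigma_j\lambda_k|\le\pi|\bu|$. So~\eqref{eq:h} gives $h_\bu^N(k)=\kappa_\bu/|\lambda_k|+O(|\bu|/k^2)$. Together with~\eqref{eq:tail}, this shows that
\[
\frac12\sum_{|k|<T}h^N_\bu(k)=\kappa_\bu\nu_N+\mu_\bu+O(T^{-3/8}),
\]
which settles the terms with $\phi_{\sigma,\bar m}$.

Among the terms with $\phi_{-\sigma,k+\sigma\bar m}$, we have already compared those with $|k|\le\sqrt T$. The others have coefficients $O(1/|k|)$ on both sides, and on each side their sum has norm $O(T^{-1/4})$. For $\cB_r$ this follows from~\eqref{eq:sample}. For~\eqref{eq:Er} it follows because the functions $e^{\mathrm i\pi kt/T}$, with $k$ odd and $|k|<T$, are orthogonal on $0\le t<T$.
\end{proof}

Let $g=\sum_mg_m\cos(\pi mx)$, where $g_m=1/(\pi|m|)$ for odd $m$ and $g_m=0$ for even $m$. This is the Fourier series of $\frac1\pi\log\cot(\pi x/2)$, and $(g,g)=\frac14$. Also put
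\[
\psi_m=\frac2\pi\sum_{k>0}\Big(\frac1k-\frac1{k+|m|}\Big).
\]

\begin{lemma}[The first terms]\label{lem:first}
Write $\omega=\alpha+\tau\beta$. Then $\cA_r(\omega)$ is the part of degree $r$ in the Taylor series
\begin{equation}\label{eq:A}
\frac{1+\alpha-\tau\beta}{\sqrt{(1+\alpha)^2-\beta^2}}=1-\tau\beta+\Big(\frac{\beta^2}2+\tau\alpha\beta\Big)+\cdots .
\end{equation}
Moreover, $\cB_0=\tau g$, $\cB_1(\omega)_{+,0}=0$, and
\begin{equation}\label{eq:B1}
\cB_1(\omega)_{+,d}=-\frac{\alpha_d}\pi-\frac1{\pi|d|}\sum_{\substack{|m|<|d|\\m+d\text{ odd}}}\beta_m\quad(d\ne0),\qquad
\cB_1(\omega)_{-,d}=\psi_d\beta_d-\sum_{\substack{|m|>|d|\\m+d\text{ odd}}}\frac{\alpha_m}{\pi|m|}.
\end{equation}
\end{lemma}
\begin{proof}
Since $\kappa_\bu$ depends only on the signs in $\bu$, the profile $\cA_r(\omega)$ is a fixed polynomial in $\alpha,\beta,\tau$, homogeneous of degree $r$ in $(\alpha,\beta)$. To identify it, let $\alpha$ and $\beta$ be small constants. Then $\lambda_{k_j}=\sigma_j\lambda_k$, and~\eqref{eq:Er} reads $E^{[r]}=\cA_r(\omega)E^{[0]}$. On the other hand, $A=\sqrt{pq}\,M_N$ with $p=1+\alpha-\beta$ and $q=1+\alpha+\beta$. So $E_t/E_t^{[0]}$ equals $\sqrt{p/q}$ at odd sites and $\sqrt{q/p}$ at even sites. This is~\eqref{eq:A}.

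The empty word gives $\cB_0=\tau g$. By residues, $h(z,z')=-2/(|z|+|z'|)$ if $zz'<0$, and $h(z,z')=0$ otherwise. Consider $\bu=(s,m)$ and let $d=k+sm$, so that $m+d$ is odd.

If $s=+$, then $\kappa_\bu=0$, and $h_\bu(k)$ equals $-2/(\pi|m|)$ for the $|m|$ values of $d$ with $|d|<|m|$ and vanishes otherwise. Hence $\mu_\bu=-1/\pi$ for $m\ne0$, and $\mu_\bu=0$ for $m=0$.

If $s=-$, then $\kappa_\bu=-1$, and $h_\bu(k)$ equals $-2/(\pi|d|)$ for $|d|>|m|$ and vanishes otherwise. Hence $\mu_\bu=\psi_m$. Substituting these values in the definition of $\cB_1$ gives~\eqref{eq:B1}.
\end{proof}

\subsection{Equalizing the norms}
Let $\eps$ be an indeterminate, and let $\omega=\sum_{j\ge1}\eps^j\omega^{(j)}$ with $\omega^{(j)}=\alpha^{(j)}+\tau\beta^{(j)}\in\cC$. By multilinearity,
\[
\sum_{r\ge0}\big(\eps^{-1}\cA_r(\omega)+\cB_r(\omega)\big)=\eps^{-1}+\sum_{j\ge0}\eps^j\cE^{(j)} .
\]
Each $\cE^{(j)}$ is a finite sum, so it lies in $\cC$ by Lemma~\ref{lem:limit}(a).

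\begin{lemma}[Formal solutions]\label{lem:formal}
Each of the following two conditions can be met, for all $j$, by profiles $\omega^{(j)}\in\cC$ with $\alpha^{(j)}_0=0$ and $\beta^{(1)}=g$.
\begin{itemize}
\item[(max)] $\cE^{(j)}$ is a constant $a_j$, and $a_0=0$.
\item[(mean)] $\alpha^{(j)}=\beta^{(j)}$, the sum $\cE^{(j)}_++\cE^{(j)}_-$ is a constant $b_j$, and $b_0=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\cA_1(\omega)=-\tau\beta$, we have $\cE^{(0)}=\tau(g-\beta^{(1)})$. More generally,
\[
\cE^{(j-1)}=-\tau\beta^{(j)}+\big(\text{terms in }\omega^{(1)},\dots,\omega^{(j-1)}\big).
\]
For (mean), choose $\alpha^{(j)}=\beta^{(j)}$ with zero constant term so as to cancel all nonzero frequencies of $\cE^{(j-1)}_++\cE^{(j-1)}_-$.

For (max), first choose $\beta^{(j)}$ so that $\cE^{(j-1)}_-=0$. The $+$ part of~\eqref{eq:A} is $1$ plus a multiple of $\beta^2$. Its coefficient of $\eps^{j+1}$ therefore involves neither $\alpha^{(j)}$ nor $\omega^{(j+1)}$. By~\eqref{eq:B1}, when $\alpha^{(j)}_0=0$,
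\[
\cE^{(j)}_+=-\tfrac1\pi\alpha^{(j)}+\big(\text{terms in }\beta^{(j)},\omega^{(1)},\dots,\omega^{(j-1)}\big).
\]
Choose $\alpha^{(j)}$ so as to cancel all nonzero frequencies of $\cE_+^{(j)}$. In both cases the chosen profiles lie in $\cC$, and later choices do not affect the equations already solved.
\end{proof}

We now turn these series into actual weights. Fix $K\ge2$ and one of the two solutions. Write $c_j=a_j$ in the case (max) and $c_j=b_j$ in the case (mean). Put
\[
\eps=\frac1{\nu_N},\qquad B=\exp(\log^2\nu_N),\qquad\bar\omega=\sum_{j=1}^K\eps^j\omega^{(j)},\qquad c(N)=\nu_N+\sum_{j=1}^{K-1}c_j\eps^j .
\]
From now on $\omega$ denotes the truncation of $\bar\omega$ to $|m|\le B$, and $w=\one+[\omega]$. The cutoff satisfies $B=T^{o(1)}$, and every fixed negative power of $B$ is smaller than every fixed power of $\eps$ for large $N$. Admissibility gives
\[
\norm\omega_1=O\big(\eps\log^{O(1)}B\big)\le\eps^{1-o(1)}.
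\]
In particular, $\frac12\le w_t\le\frac32$ for large $N$. In the case (mean) we have $p=\one$. Call a site \emph{controlled} if we are in the case (max), or if we are in the case (mean) and the site is odd.

\begin{lemma}[Nearly constant norms]\label{lem:flat}
We have
\[
\frac1T\sum_{t\text{ controlled}}\big(E_t(w)-c(N)\big)^2=O(\eps^{2K}),\qquad\Phi(w)=c(N)+O(\eps^K).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:series}, the terms $E^{[r]}$ with $r\ge K+2$ total at most $\nu_N\eps^{K+2-o(1)}=O(\eps^K)$ at each site. For $r\le K+1$, Lemma~\ref{lem:limit} and~\eqref{eq:sample} let us replace $E^{[r]}(\omega)$ by $[\eps^{-1}\cA_r(\bar\omega)+\cB_r(\bar\omega)]$. The error in $\norm\cdot_N$ is smaller than every power of $\eps$.

The sum of the resulting profiles is a Laurent polynomial in $\eps$ whose coefficients are fixed elements of $\cC$. It agrees with the formal series through the power $\eps^{K-1}$. By~\eqref{eq:sample}, the higher powers contribute $O(\eps^K)$. Since $\tau_t=1$ at odd sites, Lemma~\ref{lem:formal} gives the first claim.

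By~\eqref{eq:sample} and $\alpha_0=0$, we have $\langle w,\one\rangle_N=1+O(1/T)$. In the case (mean) it follows that $\frac2T\sum_jq_j=1+O(1/T)$. In each case, \eqref{eq:Phi} thus writes $\Phi(w)$ as a combination of the controlled $E_t$, with coefficients $O(1/T)$ that sum to $1+O(1/T)$. Cauchy--Schwarz gives the second claim.
\end{proof}

\subsubsection*{Lower bounds}
Take $N=n$. Lemma~\ref{lem:dual} and the AM--GM inequality show that $\gamma_2(M_n)$ in the case (max), and $\gF(M_n)$ in the case (mean), is at least
\[
\frac{\norm A_*}{\frac12\sum_tw_t}=\frac{\Phi(w)}{\langle w,\one\rangle_N}=\Lambda+\sum_{j=1}^{K-1}c_j\Lambda^{-j}+O(\Lambda^{-K}).
\]

\subsubsection*{Upper bounds}
Let $\eta=\Lambda^{-2K/3}$ and $N=n+\lceil\eta n\rceil$. By Lemma~\ref{lem:svd}, $\nu_N=\Lambda+O(\eta)$, and so $c(N)=\Lambda+\sum_{j=1}^{K-1}c_j\Lambda^{-j}+O(\eta)$.

We have $\eps^{2K}=O(\eta^3)$. By Lemma~\ref{lem:flat} and Chebyshev's inequality, for a large constant $C$ at most $\eta n$ controlled sites have $E_t>c(N)+C\eta$. Keep $n$ indices $i$ for which neither $2i-1$ nor $2i$ is such a site, and delete the other indices from $L_w$ and $R_w$. This leaves a factorization $LR=M_n$ with $\norm R_\col^2\le c(N)+C\eta$.

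In the case (max), also $\norm L_\row^2\le c(N)+C\eta$. In the case (mean), $p=\one$ and~\eqref{eq:Phi} give
\[
\frac1n\norm L_{\mathrm F}^2\le\frac1n\sum_{i=1}^NE_{2i}=\frac T{2n}\Phi(w)=c(N)+O(\Lambda\eta).
\]
So the upper and lower bounds differ by $O(\Lambda^{1-2K/3})$. Since $K$ is arbitrary and the $c_j$ do not depend on it, both expansions in Theorem~\ref{thm:exp} follow.

\subsection{The first two coefficients}
Take $K=3$. Integrating the gradient in~\eqref{eq:Phi} along the segment from $\one$ to $w$ gives
\[
\Phi(w)=\nu_N+\sum_{r\ge0}\frac1{r+1}\big\langle[\omega],E^{[r]}(\omega)\big\rangle_N .
\]
The terms with $r\ge3$ total at most $\eps^{3-o(1)}$. For $r\le2$ we replace $E^{[r]}$ as in the proof of Lemma~\ref{lem:flat}. For fixed $f\in\cC$ we have $\langle[\omega],[f]\rangle_N=(\bar\omega,f)+O(B^{-1/3})$, as one sees by truncating $f$ at $B$ and using both parts of~\eqref{eq:sample}.

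Write $\bar\omega=\alpha+\tau\beta$. The contribution of $\cB_2$ is $O(\eps^3)$, and $\alpha_0=0$. So Lemmas~\ref{lem:first} and~\ref{lem:flat} give
\[
c_1\eps+c_2\eps^2=(\beta,g)-\frac{(\beta,\beta)}{2\eps}+\frac12\big(\bar\omega,\cB_1(\bar\omega)\big)+\frac{(\alpha,\beta^2)}{2\eps}+o(\eps^2).
\]
The first two terms on the right add up to $\frac\eps2(g,g)-\frac1{2\eps}\norm{\beta-\eps g}_2^2=\frac\eps8+O(\eps^3)$. The next two are $O(\eps^2)$. Hence $c_1=\frac18$ and, by~\eqref{eq:B1},
\[
c_2=\frac12\sum_m\psi_mg_m^2-\frac{\|\alpha^{(1)}\|_2^2}{2\pi}+\sum_{d\ne0}\alpha^{(1)}_dX_d,\qquad
X_d:=\frac{(g^2)_d}2-\frac1{\pi|d|}\sum_{\substack{|m|<|d|\\m+d\text{ odd}}}g_m .
\]

We claim that $X_d=0$. For odd $d$ both terms vanish. For even $d>0$, partial fractions give
\[
(g^2)_d=\frac1{\pi^2}\sum_k\frac1{|k|\,|d-k|}=\frac4{\pi^2d}\sum_{0<k<d}\frac1k,
\]
so the two terms cancel. Next, substituting $z=\tanh(v/2)$,
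\[
\frac12\sum_m\psi_mg_m^2=\frac2{\pi^3}\sum_{\substack{k,l>0\\ \text{odd}}}\frac1{kl(k+l)}=\frac2{\pi^3}\int_0^1\frac{\operatorname{artanh}^2z}z\,\mathrm dz=\frac1{2\pi^3}\int_0^\infty\frac{v^2\,\mathrm dv}{\sinh v}=\frac{7\zeta(3)}{4\pi^3}.
\]
In the case (max), the coefficient of $\cE^{(1)}_+$ at $d\ne0$ is $X_d-\alpha^{(1)}_d/\pi$, so $\alpha^{(1)}=0$. In the case (mean), $\alpha^{(1)}=g$ and $\|\alpha^{(1)}\|_2^2=\frac14$. This gives the stated values of $a_2$ and $b_2$, and completes the proof of Theorem~\ref{thm:exp}.

\medskip
The weights that attain the term $1/(8\Lambda)$ can be written down in closed form.

\begin{corollary}
Apply the deletion procedure above, with $K=2$, to the weights
\[
w_t=1+\tau_t\sum_{0<k\le B}\frac2{\pi k}\Big(\frac1{\nu_N}+\frac{\psi_k}{\nu_N^2}\Big)\cos\frac{\pi kt}T .
\]
The resulting factorization has both $\mathrm{MaxSE}$ and $\mathrm{MeanSE}$ equal to $\Lambda+\frac1{8\Lambda}+O(\Lambda^{-4/3})$.
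\end{corollary}
\begin{proof}
In the case (max) we have $\alpha^{(1)}=0$, so $\cE^{(1)}_{-,m}=\psi_mg_m-\beta^{(2)}_m$ and $\beta_m^{(2)}=\psi_mg_m$. The profile $\alpha^{(2)}$ does not enter $\cE^{(0)}$ or $\cE^{(1)}$, so Lemma~\ref{lem:flat} holds for $K=2$ without it. This gives the upper bound on MaxSE, with $\eta=\Lambda^{-4/3}$. Finally, $\gF(M_n)\le\mathrm{MeanSE}\le\mathrm{MaxSE}$.
\end{proof}

\section{An Exact Formula and Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
In this section $k$ ranges over $1,\dots,n$. We use two published results.
\begin{itemize}
\item \emph{Strong duality}~\cite[Theorem 9]{lss}. The norm $\gamma_2(M_n)$ is the maximum of $\norm{D_uM_nD_v}_*$ over unit vectors $u,v$. Signs do not affect this quantity, so by continuity it suffices to take the supremum over positive $u,v$.
\item \emph{The inverse eigenvalue theorem}~\cite{hald,dbg}. Any set of distinct real numbers is the spectrum of exactly one symmetric tridiagonal matrix that has positive off-diagonal entries and is also symmetric about its antidiagonal.
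\end{itemize}
Write $\mathcal D(s)$ for the denominator in Theorem~\ref{thm:exact}. By strong duality, the theorem follows from the next lemma.

\begin{lemma}\label{lem:string}
If $u,v\in\mathbb R^n$ are positive, then $A=D_uM_nD_v$ has distinct singular values $s_1>\dots>s_n>0$, and $\norm u_2\norm v_2\ge\mathcal D(s)$. Every such sequence $s$ arises from a pair $u,v$ for which equality holds.
\end{lemma}
\begin{proof}
The matrix $A^{-1}$ is lower bidiagonal, with entries $1/(v_ju_j)$ on the diagonal and $-1/(v_{j+1}u_j)$ below it. So $A^{-1}A^{-\top}$ is an irreducible tridiagonal matrix, and its eigenvalues are simple. Write $A=\sum_ks_kU_kV_k^\top$ and $\varpi_k=(u^\top U_k)(v^\top V_k)$. Then
\[
\sum_k\varpi_ks_k^{-2j-1}=v^\top(A^{-1}A^{-\top})^jA^{-1}u .
\]
Let $\delta_1,\dots,\delta_n$ be the coordinate vectors. We have $A^{-1}u=\delta_1/v_1$ and $v^\top A^{-1}=\delta_n^\top/u_n$. For $j=0$ the sum therefore equals $1$. For $1\le j\le n-1$ it is a multiple of the $(n,1)$ entry of $A^{-\top}(A^{-1}A^{-\top})^{j-1}$. That entry is zero, because at most $n-2$ factors are lower bidiagonal and the others are upper triangular.

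Thus the numbers $\varpi_k/s_k$ are the Lagrange weights for evaluation at $0$ from the nodes $s_k^{-2}$. That is,
\[
\varpi_k=s_k\prod_{l\ne k}\frac{s_k^2}{s_k^2-s_l^2}.
\]
By Cauchy--Schwarz, $\mathcal D(s)=\sum_k|\varpi_k|\le\norm u_2\norm v_2$.

Conversely, given $s$, let $\mathcal J$ be the $2n\times2n$ matrix that the inverse eigenvalue theorem assigns to the spectrum $\{\pm1/s_k\}$. Negating its diagonal gives a matrix similar to $-\mathcal J$, which has the same spectrum. By uniqueness, the diagonal is zero. The off-diagonal entries satisfy $\theta_t=\theta_{2n-t}$.

Define positive numbers $z_1,\dots,z_{2n}$ by $z_n=z_{n+1}$ and $z_tz_{t+1}=1/\theta_t$. Then $z_t=z_{2n+1-t}$. Put $v_j=z_{2j-1}$ and $u_i=z_{2i}$. Up to a permutation and sign changes of the coordinates, $\mathcal J$ equals $\big(\begin{smallmatrix}0&A^{-1}\\A^{-\top}&0\end{smallmatrix}\big)$. Hence $A$ has singular values $s$.

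Let $Z$ be the matrix that reverses the coordinates. Then $u=Zv$ and $ZAZ=A^\top$, so $U_k=\pm ZV_k$. Therefore $|u^\top U_k|=|v^\top V_k|$ for all $k$, and Cauchy--Schwarz is an equality.
\end{proof}

For example, $n=2$ and $s=(1,t)$ give $\gamma_2(M_2)=\max_{0<t<1}(1-t^2)/(1-t+t^2)=2/\sqrt3$.

\subsection{Discussion on vibrating strings}
The numbers $s_k^{-1}$ are the natural frequencies of a string with one fixed end, carrying point masses $u_i^2$ at spacings $v_j^2$. Lemma~\ref{lem:string} minimizes the product of total mass and length for given frequencies. The idea that a symmetric configuration solves such a problem comes from Krein's theory of strings (see~\cite{gk}); what we add is its use for $\gamma_2(M_n)$. We have not found a closed form for the supremum in Theorem~\ref{thm:exact}, or for the general coefficients in Theorem~\ref{thm:exp}, and we do not claim that the two series converge.

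\end{document}
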